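\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{VAL}{Vizing's Adjacency Lemma (VAL)}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}
\title{The Hilton--Zhao conjecture for $\Delta=4$\\ via vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with maximum degree 4 in which each vertex of
degree 4 has at most two neighbors of degree 4. Cranston and Rabern showed that
$G$ is 4-edge-colorable unless it is $K_5-e$. Their proof rests on three
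reducible configurations, which they checked first by computer and later by a
long case analysis. We give a short proof that needs none of these
configurations. We delete a single vertex and use Kempe swaps to determine how
the colors missing at its four neighbors must be related. We also shorten the
proof that superabundance characterizes fixability for multistars.
\end{abstract}

\section{Introduction}
One way to edge-color a graph is to delete a vertex $r$, color what remains, and
try to put $r$ back. Each neighbor of $r$ then has a list of missing colors, and
we need distinct representatives for these lists. If there are none, we can
change the lists by exchanging two colors along a path. Ehrenfeucht, Faber, and
Kierstead~\cite{EFK} and Schrijver~\cite{Schrijver} proved Vizing's theorem in
this way, and Rabern~\cite{Rabern} turned the method into a game. Cranston and
Rabern~\cite{CR15} extended the game from stars to arbitrary subgraphs, under
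the name \emph{fixability}, and used it to prove the following theorem. Here
$G_\Delta$ is the subgraph induced by the vertices of maximum degree $\Delta$,
and $G$ is \emph{class 2} if it has no proper edge-coloring with $\Delta$
colors.

\begin{mainthm}[Cranston and Rabern]
Let $G$ be a connected graph with $\Delta(G)=4$ and $\Delta(G_\Delta)\le 2$.
Then $G$ is class 2 exactly when $G=K_5-e$.
\end{mainthm}

This is the case $\Delta=4$ of a conjecture of Hilton and Zhao~\cite{HZ96}; the
case $\Delta=3$ is due to Cariolaro and Cariolaro~\cite{CC}. The proof
in~\cite{CR15} relies on a computer to show that three configurations, on five,
six, and eight vertices, are reducible. Cranston and Rabern~\cite{CR19} later
did this by hand, working through the colorings of each configuration. Cao,
Chen, Jing, and Shan~\cite{CCJS1,CCJS2} then proved the conjecture for all
$\Delta\ge4$, by developing two extensions of Vizing fans, called
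pseudo-multifans and lollipops.

Our aim is to prove the Main Theorem with as little as possible. As
in~\cite{CCJS2}, we show that adjacent vertices of degree 4 have the same
neighbors of degree 3. We get there by studying just the four lists around a
deleted vertex. The new step is Lemma~\ref{equal}: if the two lists of size one
are equal, then so are the two lists of size two. The only results that we quote
in this proof are Vizing's theorem and his adjacency lemma, and they serve only
to fix the degrees. In Section~\ref{stars}, which is independent of the rest, we
give a short proof of the theorem on multistars from~\cite{CR15}.

Graphs are simple, except in Section~\ref{stars}. We call a vertex of degree $k$
a \emph{$k$-vertex}, and use \emph{$k$-neighbor} similarly. A \emph{coloring} is
a proper edge-coloring with colors $0,1,2,3$. A vertex \emph{sees} the colors on
its edges and \emph{misses} the others. An \emph{$(\alpha,\beta)$-chain} is a
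component of the subgraph formed by the edges colored $\alpha$ or $\beta$, and
two vertices on the same such chain are \emph{$(\alpha,\beta)$-linked}. Each
chain is a path or a cycle, and the ends of the paths are the vertices missing
exactly one of $\alpha$ and $\beta$. To \emph{swap} a chain is to exchange its
two colors. This gives another coloring, and changes the missing colors only at
the ends of the chain.

\section{Restoring a deleted vertex}
\subsection{Critical graphs}\label{critical}
A class 2 graph with maximum degree $\Delta$ is \emph{critical} if all its proper
subgraphs are $\Delta$-edge-colorable. Vizing~\cite{V64,V65} proved that
$\Delta+1$ colors suffice for every graph, and also proved the following
(see~\cite{SSTF} for both).

\begin{VAL}
For each edge $xy$ of a critical graph with maximum degree $\Delta$, the number
of $\Delta$-neighbors of $x$ is at least $\max\set{2,\Delta+1-d(y)}$.
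\end{VAL}

We start with a standard reduction, due to Hilton and Zhao~\cite{HZ92}. Let $G$
be a class 2 graph as in the Main Theorem, and let $H$ be a minimal subgraph of
$G$ with no coloring. By Vizing's theorem $\Delta(H)=4$, so $H$ is critical. Each
4-vertex of $H$ is a 4-vertex of $G$, so it has at most two 4-neighbors in $H$.
By VAL, it therefore has \emph{exactly two 4-neighbors and two 3-neighbors}.
Degrees and neighbors now refer to $H$ unless we say otherwise.

In all our lemmas, $r$ is an arbitrary 4-vertex, its 4-neighbors are $u$ and $v$,
and its 3-neighbors are $a$ and $b$. In a coloring of $H-r$,
\[
\text{$u$ and $v$ miss single colors $p$ and $q$,}\qquad
\text{$a$ and $b$ miss pairs of colors $A$ and $B$.}
\]
Every other 3-vertex misses one color. The letters $p,q,A,B$ always refer to the
current coloring. No coloring of $H-r$ extends to $H$, and we want to know what
this says about $p,q,A,B$.

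\subsection{When two lists agree}
Our first lemma is a small case of Vizing's fan argument.

\begin{lem}\label{fan}
If a coloring of $H-r$ has $p\ne q$ and $A=B$, then $A=\set{p,q}$.
\end{lem}
\begin{proof}
If not, then by symmetry $A=B=\set{2,3}$ and $p=0$. The coloring does not extend,
so $q\ne1$; say $q=2$. Each of $v,a,b$ is an end of a $(1,2)$-chain, and $u$ is
not. So one of these three, say $z$, is $(1,2)$-linked to neither of the other
two. Swap the chain at $z$. Now we can use 1 on $rz$, use 0 on $ru$, and use 2
and 3 on the other two edges at $r$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{equal}
If a coloring of $H-r$ has $p=q$, then $A=B$.
\end{lem}
\begin{proof}
Call a pair of colors \emph{open} if the remaining two colors can be used on $ra$
and $rb$, one on each. In every coloring of $H-r$,
\begin{equation}\label{link}
\text{if $p=q=\alpha$ and $\set{\alpha,\beta}$ is open, then $u$ and $v$ are
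$(\alpha,\beta)$-linked.}
\end{equation}
Indeed, otherwise we swap the $(\alpha,\beta)$-chain at $u$ and extend the
coloring. Note that swapping the chain in~\eqref{link} makes $p=q=\beta$ and
changes no other missing colors.

A \emph{spoke} is an edge $wz$ where $w\in\set{u,v}$ and $z$ is a 3-vertex; we
call $z$ its \emph{tip}. There are four spokes. Suppose that $p=q$ and $A\ne B$.
The idea is that too many chains starting at tips must end at $a$ or $b$.

\medskip
\noindent\textbf{Case 1: $A$ and $B$ are disjoint.}
By symmetry, $A=\set{0,1}$, $B=\set{2,3}$, and $p=q=0$. The open pairs are those
meeting both $A$ and $B$, so they form a 4-cycle on the colors.

Let $wz$ be a spoke with color $\gamma$, and let its tip $z$ miss $\alpha$. Note
that $\gamma\ne0$. The 4-cycle has a path from 0 to $\alpha$ that avoids
$\gamma$. By swapping the chain in~\eqref{link} for each step of this path, we
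could make $p=q=\alpha$ while $wz$ keeps color $\gamma$. Then $wz$ would be an
entire $(\alpha,\gamma)$-chain. So, by~\eqref{link}, the pair
$\set{\alpha,\gamma}$ is not open; that is, it equals $A$ or $B$. It follows that
$z\notin\set{a,b}$ and that the \emph{type} $(\gamma,\alpha)$ of the spoke is
$(1,0)$, $(2,3)$, or $(3,2)$.

Thus two of the four spokes have the same type, and we may assume that it is
$(2,3)$. (For type $(3,2)$, exchange the names 2 and 3. For type $(1,0)$, swap
the $(0,3)$-chain joining $u$ and $v$, and then exchange the names
$0\leftrightarrow3$, $1\leftrightarrow2$, $a\leftrightarrow b$.) These spokes
have the same color, so their tips are distinct. Hence one of them, $wz$, has a
tip that is not $(0,3)$-linked to $b$. Swap the $(0,3)$-chain at $z$, which
avoids $u$ and $v$ by~\eqref{link}. Now $wz$ is an entire $(0,2)$-chain. But $a$
still misses 1 and $b$ still misses 3, so $\set{0,2}$ is open. This
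contradicts~\eqref{link}.

\medskip
\noindent\textbf{Case 2: $A$ and $B$ share one color.}
Say $A=\set{1,3}$ and $B=\set{2,3}$. Every pair containing 0 is open. So
by~\eqref{link} we may assume that $p=q=0$, and then $u$ and $v$ are
$(0,\alpha)$-linked for all $\alpha\ne0$. Also, $a$ and $b$ are $(0,3)$-linked,
since otherwise swapping the $(0,3)$-chain at $a$ gives Case~1.

Suppose $a$ is the tip of a spoke, which must then have color 2. The
$(0,1)$-chain at $a$ ends at none of $u,v,b$. Swap it, and recolor the spoke
with 0. Now $A=B=\set{2,3}$ and $\set{p,q}=\set{0,2}$, contradicting
Lemma~\ref{fan}. So $a$ is not a tip, and by symmetry neither is $b$.

No tip misses 0, since its spoke would then be an entire chain, contrary
to~\eqref{link}. If a tip misses $\alpha$, then its $(0,\alpha)$-chain must end
at $a$ or $b$, for otherwise a swap makes it miss 0 without changing $p,q,A,B$.
Only two vertices can satisfy this: the other end $z_1$ of the $(0,1)$-chain at
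$a$, missing 1, and the other end $z_2$ of the $(0,2)$-chain at $b$, missing 2.
So the spokes are $uz_1,uz_2,vz_1,vz_2$, and the third edge at each $z_i$ has
color 0.

Exchange the colors of $uz_1$ and $uz_2$, and also those of $vz_1$ and $vz_2$.
This gives a coloring with the same $p,q,A,B$. The old $(0,1)$-chain from $a$ to
$z_1$ used no spoke, and it now continues along a spoke colored 1 to end at $u$
or $v$. This contradicts~\eqref{link}.
\end{proof}

\subsection{When the lists differ}
By using these two lemmas both at $r$ and at its neighbor $v$, we can determine
the lists in the remaining case. We write $\symdiff$ for symmetric difference.

\begin{lem}\label{differ}
If a coloring of $H-r$ has $p\ne q$ and $A\ne B$, then $A\symdiff B=\set{p,q}$.
\end{lem}
\begin{proof}
Say $p=0$ and $q=1$. If $A$ and $B$ both meet $\set{2,3}$, then they meet it in
the same single color, since the coloring does not extend. In that case
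$A\symdiff B=\set{0,1}$, as desired. So by symmetry it suffices to rule out
$A=\set{p,q}\ne B$. Call $(r,a)$ a \emph{bad pair} if $H-r$ has such a coloring.
Let $v'$ be the 4-neighbor of $v$ other than $r$. We will show that
\begin{equation}\label{spread}
\text{if $(r,a)$ is bad, then $v'\ne u$, $v$ is adjacent to $a$, and $(v,a)$ is
bad.}
\end{equation}
This is enough: applying~\eqref{spread} also from $r$ to $u$ and from $v$ to $v'$
gives the 3-vertex $a$ four distinct neighbors $u,r,v,v'$.

So let $A=\set{0,1}\ne B$. First we arrange that $B=\set{2,3}$. If this fails,
then by symmetry $B=\set{\alpha,2}$ with $\alpha\in\set{0,1}$. Let $w$ be the one
of $u,v$ that misses $\alpha$. The neighbors of $r$ that are ends of
$(\alpha,3)$-chains are $w,a,b$, so one of them, say $z$, is linked to neither of
the other two. Swap the chain at $z$. If $z\ne b$, then we can use 3 on $rz$, use
2 on $rb$, and use 0 and 1 on the other two edges at $r$. So $z=b$, and now
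$B=\set{2,3}$. Call this coloring $\pi$.

No $(0,1)$-swap changes $A$ or $B$, so $u$ and $v$ are $(0,1)$-linked by
Lemma~\ref{equal}. We deduce that
\begin{equation}\label{high}
\text{if $x\ne a$ is a 3-neighbor of $v$ and $\pi(vx)\in\set{2,3}$, then $x$
sees both 0 and 1.}
\end{equation}
Indeed, $x\ne b$, since $b$ misses 2 and 3. If $x$ misses 0, then a $(0,1)$-swap
at $x$ makes it miss 1 without changing $p,q,A,B$. And if $x$ misses 1, then we
recolor $vx$ with 1, use 0 on $ru$ and 1 on $ra$, and use 2 and 3, in a suitable
order, on $rv$ and $rb$.

Now we move from $r$ to $v$. For $\beta\in\set{2,3}$, form a coloring $\pi_\beta$
of $H-v$ from $\pi$ by deleting $v$ and using $0,1,\beta$ on $ru,ra,rb$,
respectively. In $\pi_\beta$, vertex $r$ misses $5-\beta$ and $v'$ misses
$\pi(vv')$. Let $x$ and $y$ be the 3-neighbors of $v$, and let $X_\beta$ and
$Y_\beta$ be the pairs that they miss. If these pairs are equal, then both are
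$\set{\pi(vx),\pi(vy)}$, which does not contain $\pi(vv')$. So Lemmas~\ref{fan}
and~\ref{equal}, applied at $v$, give
\begin{equation}\label{iff}
X_\beta=Y_\beta\quad\text{if and only if}\quad\pi(vv')=5-\beta.
\end{equation}

Suppose $\pi(vv')=3$. Then $X_2=Y_2=\set{0,2}$. Since $b$ sees 2 in $\pi_2$, it
is neither $x$ nor $y$. But then also $X_3=Y_3$, contradicting~\eqref{iff}. By
symmetry $\pi(vv')\ne2$. Hence $\pi(vv')=0$, and $v'\ne u$ because $u$ misses 0
in $\pi$.

Thus $vx$ and $vy$ have colors 2 and 3, so $b\notin\set{x,y}$. If also
$a\notin\set{x,y}$, then \eqref{high} gives $X_\beta=Y_\beta=\set{2,3}$,
contradicting~\eqref{iff}. So by symmetry $x=a$ and $\pi(va)=2$. Now in $\pi_3$
the 4-neighbors of $v$ miss 0 and 2, while $X_3=\set{0,2}$ and, by~\eqref{iff},
$Y_3\ne X_3$. So $(v,a)$ is bad, which proves~\eqref{spread}.
\end{proof}

\section{Application to the conjecture of Hilton and Zhao}
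A swap that changes just one of the four lists would destroy the equation in
Lemma~\ref{differ}. This lets us recolor almost freely at any 3-vertex not
adjacent to $r$, and yields the case $\Delta=4$
of~\cite[Theorem~2.3(i)]{CCJS2}.

\begin{lem}\label{same}
The 3-neighbors of $v$ are $a$ and $b$.
\end{lem}
\begin{proof}
Take a coloring of $H-ra$ and delete $r$. Then $p\ne q$, and $B$ contains the
former color of $rb$, which is neither $p$ nor $q$. So $A\ne B$ by
Lemma~\ref{fan}. Say $p=0$ and $q=1$; then $A\symdiff B=\set{0,1}$ by
Lemma~\ref{differ}. In every coloring with these lists,
\begin{equation}\label{closed}
\text{if $\set{\alpha,\beta}\ne\set{0,1}$, then no $(\alpha,\beta)$-chain has
exactly one end in $\set{u,v,a,b}$.}
\end{equation}
Indeed, swapping such a chain would keep $p\ne q$ and $A\ne B$, but would change
exactly one side of the equation $A\symdiff B=\set{p,q}$.

Suppose $v$ has a 3-neighbor $x\notin\set{a,b}$. By~\eqref{closed}, whenever $x$
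misses $\alpha$ and $\set{\alpha,\beta}\ne\set{0,1}$, we can swap the
$(\alpha,\beta)$-chain at $x$ without changing $p,q,A,B$. With at most one such
swap, make $x$ miss 2. Now $vx$ has color 3 or 0. If it has color 3, then make a
$(2,1)$-swap at $x$. If it has color 0, then make $(2,0)$-, $(0,3)$-, and
$(3,1)$-swaps at $x$, in this order; the first gives $vx$ color 2, and the others
leave $vx$ alone. In both cases $x$ and $v$ now miss 1, so $vx$ is an entire
$(1,3)$-chain or $(1,2)$-chain. This contradicts~\eqref{closed}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The graph $K_5-e$ is class 2, since it has nine edges and each color can be used
at most twice. Conversely, let $G$ be class 2, and take $H$ as in
Section~\ref{critical}. The 4-vertices of $H$ induce a 2-regular graph; choose
one of its cycles. By Lemma~\ref{same}, all vertices of this cycle have the same
3-neighbors $a$ and $b$. Since $d_H(a)=3$, the cycle is a triangle, and with $a$
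and $b$ it forms a copy of $K_5-e$.

We finish as in~\cite{CR15}. In $G$, the vertices of the triangle have no further
edges, because $\Delta(G)=4$. Nor do $a$ and $b$, because
$\Delta(G_\Delta)\le2$. As $G$ is connected, it is $K_5-e$.
\end{proof}

\section{Fixability of multistars}\label{stars}
We now turn to the general result on stars in~\cite{CR15}, and begin by recalling
the definitions from that paper. Let $G$ be a loopless multigraph, and let $L$
give each vertex a list of colors from a finite set $P$. An
\emph{$L$-edge-coloring} is a proper edge-coloring in which the color of each
edge lies in the lists of both its ends. Write $S_{\alpha,\beta}$ for the set of
vertices whose lists contain exactly one of $\alpha$ and $\beta$. To \emph{swap}
at such a vertex is to replace that color by the other.

\begin{defn}
We define \emph{$(L,P)$-fixable} inductively. It holds for $G$ if $G$ has an
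$L$-edge-coloring. It also holds if some distinct $\alpha,\beta\in P$ have the
following property: however $S_{\alpha,\beta}$ is split into parts of size at most
two, swapping at the vertices in some union of parts gives lists $L'$ for which
$G$ is $(L',P)$-fixable.
\end{defn}

For a subgraph $F$, let $n_\alpha$ count the vertices of $F$ with $\alpha$ in
their lists, and put $\psi_L(F)=\sum_\alpha\floor{n_\alpha/2}$. The pair $(G,L)$
is \emph{superabundant} if $\psi_L(F)\ge|E(F)|$ for all $F\subseteq G$. A
\emph{multistar} is a star in which parallel edges are allowed.

The swaps in the next proof are those of~\cite{Rabern,CR15}. The proofs there use
a double induction, which alternates between swapping and passing to a smaller
star. We show instead that a single swap always lets us color one more edge. We
use Ore's form of Hall's theorem~\cite{Ore}: in a bipartite graph, the number of
vertices of one side left uncovered by a maximum matching is the maximum of
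$|Z|-|N(Z)|$ over all subsets $Z$ of that side.

\begin{thm}[\cite{Rabern,CR15}]\label{multistar}
A multistar $G$ is $(L,P)$-fixable exactly when $(G,L)$ is superabundant and each
vertex $v$ has $|L(v)|\ge d_G(v)$.
\end{thm}
\begin{proof}
Both conditions hold if $G$ has an $L$-edge-coloring, and swaps preserve list
sizes. Given $F$, $\alpha$, and $\beta$, take a partition that pairs the vertices
of $S_{\alpha,\beta}\cap V(F)$ with each other, leaving at most one over. Swaps
preserve $n_\alpha+n_\beta$. If a vertex is left over, then this sum is odd; if
not, then swapping on parts preserves the parities of $n_\alpha$ and $n_\beta$.
Either way $\psi_L(F)$ is unchanged, so necessity follows by induction.

For sufficiency, let $z$ be the center of $G$. For a set $U$ of leaves, let
$m(U)$ be the number of edges from $z$ to $U$, let
$C(U)=L(z)\cap\bigcup_{v\in U}L(v)$, and let $\psi(U)=\psi_L(G[U\cup\set{z}])$.
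Superabundance says that $\psi(U)\ge m(U)$ for all $U$. Take a partial
$L$-edge-coloring with the least number $k$ of uncolored edges. This is a maximum
matching of edges to colors, so $k=\max_U\bigl(m(U)-|C(U)|\bigr)$. We use
induction on $k$, the case $k=0$ being trivial.

Let $k>0$, and let $W$ be a minimal set attaining the maximum. Then all uncolored
edges go to $W$, and each color in $C(W)$ is used on an edge to $W$. So the
remaining edges, which we call \emph{outer}, all have colors that are in no list
on $W$. Since $|L(z)|\ge d_G(z)$, some $\tau\in L(z)$ is unused, and $\tau$ too
is in no list on $W$.

Since $\psi(W)\ge m(W)>|C(W)|$, some color $\beta$ contributes more to $\psi(W)$
than to $|C(W)|$. Either $\beta\in L(z)$ and $\beta$ is in at least three lists
on $W$, or $\beta\notin L(z)$ and $\beta$ is in at least two. Given a partition
of $S_{\tau,\beta}$, swap on just one part: in the first case a part meeting $W$,
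and in the second the part containing $z$. We use primes for the new lists. In
both cases $|C'(W)|>|C(W)|$, and $|C'(U)|\ge|C(U)|$ for all $U\subseteq W$. Also
$\psi'(U)\ge\psi(U)$ for all $U\subseteq W$, because $\tau$ was in exactly one
list on $U\cup\set{z}$, and $\floor{i/2}+\floor{j/2}\ge\floor{n/2}$ whenever
$i+j=n+1$.

Now let $U$ be any set of leaves. No outer edge has color $\tau$ or $\beta$. So,
in passing from $U\cap W$ to $U$, the color of each added edge contributes one to
$|C'|$ and at least one to $\psi'$. Hence
\begin{gather*}
\psi'(U)\ge\psi'(U\cap W)+m(U\setminus W)\ge m(U),\\
m(U)-|C'(U)|\le m(U\cap W)-|C'(U\cap W)|<k.
\end{gather*}
The last inequality follows from $|C'(W)|>|C(W)|$ if $W\subseteq U$, and from the
minimality of $W$ otherwise. So $G$ is $(L',P)$-fixable by induction, and thus it
is $(L,P)$-fixable.
\end{proof}

\section{Conclusion}
Two choices make the proof of the Main Theorem short. We allow all colorings of
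$H-r$, including those with $p=q$, which never come from colorings of $H-ra$. We
also use that every 4-vertex has neighbors of the same degrees, so that a lemma
proved at $r$ is available again at $v$. Because of this second choice, our
argument does not show that the three configurations of~\cite{CR15,CR19} are
reducible in arbitrary graphs with maximum degree 4. Nor does it give the
computer-aided result in the appendix of~\cite{CR15}, that critical graphs with
$\Delta=4$ have average degree at least $3.6$. It would be interesting to know
whether analogues of Lemma~\ref{equal} for other neighborhoods could replace the
39 configurations used there.

\end{document}
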